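\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ab}{{\mathbb A}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\G}{{Gers}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{Adelic resolution for arbitrary abelian sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorchinskiy attached an adelic complex to every abelian sheaf on a
scheme. He proved that for homology sheaves on a smooth variety over an
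infinite perfect field, this complex maps quasiisomorphically to the
Gersten complex. We give a short proof of his theorem, valid over any
field. In fact, we show that the adelic complex is a flasque resolution
of every abelian sheaf on every Noetherian scheme. The reason is that
adeles extend to an exact functor on presheaves, to which one can apply
Noetherian induction.
\end{abstract}

\tableofcontents

\section{Introduction}

Non-complete adeles on a curve were used by J.-P.\,Serre in \cite{Ser}
to describe the cohomology of line bundles. A.\,N.\,Parshin constructed
an adelic complex on a surface in \cite{Par}, and A.\,A.\,Beilinson did
this for an arbitrary Noetherian scheme in \cite{Bei}. The terms of
these complexes are restricted products over {\it flags}, that is, over
chains of specializations of points. By the theorem of Beilinson and
Huber (\cite{Hub}, Theorem 4.1.1), adeles give a flasque resolution of
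any quasicoherent sheaf.

S.\,Gorchinskiy defined in \cite{Gor} a non-complete adelic complex
$\A(X,\F)^{\bullet}$ for an arbitrary abelian sheaf $\F$, together with
its sheaf version $\underline{\A}(X,\F)^{\bullet}$. He was mainly
interested in the sheaves $\K_n^X$ of $K$-groups and, more generally, in
the sheaves $\F_n^X$ that come from a {\it homology theory locally
acyclic in fibrations} (l.a.f. homology theory, see
Section~\ref{sec-homology}). The adelic complex is multiplicative and
contravariant, while the Gersten complex is the one that sees algebraic
cycles. Iterated residues give a morphism $\nu_X$ from the first to the
second, and the main result of \cite{Gor} (Theorems 1.1 and 3.34) is the
following statement for an infinite perfect field $k$.

\begin{theor}\label{main}
Let $F_*$ be an l.a.f. homology theory over a field $k$, let $X$ be an
irreducible smooth variety over $k$, and let $n\in\Z$. Then
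$$
\underline{\nu}_X:\underline{\A}(X,\F^X_n)^{\bullet}\to
\underline{Cous}(X,\F^X_n)^{\bullet}=\underline{\G}(X,F_*,n)^{\bullet}
$$
is a quasiisomorphism, and so is the induced morphism on global
sections. In particular,
$\nu_X:\A(X,\K_n^X)^{\bullet}\to\G(X,K'_*,n)^{\bullet}$ is a
quasiisomorphism.
\end{theor}

The proof in \cite{Gor}, which is the only earlier one that we know,
compares $\A(X,\F_n^X)^{\bullet}$ with a larger complex of $\A'$-adeles
by means of an approximation lemma. That lemma depends on a uniform
version of Quillen's effacement theorem, on an addition theorem for
strongly locally effaceable pairs, and on patching systems of
subvarieties. These geometric constructions account for the restriction
on $k$.

Our aim is to show that one can do without all of them. We deduce
Theorem~\ref{main}, for any field $k$, from the ordinary Gersten
resolution and the following purely topological fact.

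\begin{theor}\label{resolution}
For any Noetherian scheme $X$ and any abelian sheaf $\F$ on $X$, the
morphism $\F\to\underline{\A}(X,\F)^{\bullet}$ is a flasque resolution.
\end{theor}

This answers Question 2.11 in \cite{Gor} and confirms the expectation
about Cohen--Macaulay sheaves in Remark 2.22 there. In dimension one,
such a resolution of an arbitrary abelian sheaf is described by
M.\,Morrow in \cite{Mor}, Section 5.1. Theorem~\ref{main} over any field
is announced for $\dim X\le 3$ in \cite{Gor}, Remark 3.36. A resolution
of cycle module sheaves on smooth surfaces by a different, complete,
kind of ideles is due to O.\,Braunling~\cite{Bra}.

Here is the idea. Adelic groups are built from products, filtered direct
limits, and the functors $\F\mapsto\F_U=(i_U)_*i_U^*\F$ for open
embeddings $i_U:U\hookrightarrow X$. On sheaves the last functors are
only left exact, but on {\it presheaves} they are exact. Hence the
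adelic complex is an exact functor of a presheaf $P$. The presheaf
kernel and cokernel of $P\to P_U$ vanish on $U$, so their adeles involve
only flags on $X\setminus U$ and are handled by Noetherian induction.
Thus we may replace $P$ by $P_U$ and shrink $U$ to the generic point. In
the limit the augmented adelic complex becomes the cone of an identity
map.

The use of exactness for d\'evissage is modelled on the quasicoherent
theory of \cite{Bei} and \cite{Hub}, and the induction on closed subsets
resembles the proof of Grothendieck's vanishing theorem in \cite{Gro}.
The new step is the passage to presheaves.

In Section~\ref{sec-def} we define adeles of presheaves, and in
Section~\ref{sec-res} we prove Theorem~\ref{resolution}. The rest of the
text makes the proof of Theorem~\ref{main} independent of the results of
\cite{Gor}. Namely, Section~\ref{sec-cousin} checks that Gorchinskiy's
residue formula defines a morphism of complexes,
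Section~\ref{sec-homology} reproduces Quillen's proof of the Gersten
resolution, and Section~\ref{sec-main} puts these together.

\section{Adeles for presheaves}

Throughout this section $X$ is a Noetherian scheme.

\subsection{Definition and formal properties}\label{sec-def}

By a presheaf we mean a presheaf of abelian groups on $X$. Kernels,
cokernels, and exact sequences of presheaves are taken on each open
subset, with no sheafification. For a presheaf $P$ and an open subset
$U\subset X$, define the presheaf $P_U$ by
$$
P_U(V)=P(U\cap V).
$$
The functor $P\mapsto P_U$ is exact, $P_X=P$, $(P_U)_V=P_{U\cap V}$, and
there are natural morphisms $P_U\to P_{U'}$ for $U'\subset U$. For a
sheaf $\F$, we get the sheaf $\F_U=(i_U)_*i_U^*\F$.

A {\it flag of length} $p$ is a sequence $(\eta_0\ldots\eta_p)$ of
distinct points such that $\eta_i\in\overline{\eta}_{i-1}$ for
$1\le i\le p$. We regard the empty sequence as a flag of length $-1$.
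For any subset $Z\subset X$, let $S(Z)_p$ be the set of flags of length
$p$ with all points in $Z$. Thus $S(Z)_{-1}$ always has one element. For
$M\subset S(X)_p$, $p\ge 0$, and $\eta\in X$, put
$$
{}_{\eta}M=\{(\eta_1\ldots\eta_p):(\eta\,\eta_1\ldots\eta_p)\in M\}
\subset S(X)_{p-1}.
$$

\begin{defin}\label{def-adeles}
For $M\subset S(X)_{-1}$, put $\A(M,P)=P(X)$ if $M\ne\emptyset$ and
$\A(M,P)=0$ otherwise. For $M\subset S(X)_p$, $p\ge 0$, put
$$
\A(M,P)=\prod_{\eta\in X}\varinjlim_{U\ni\eta}\A({}_{\eta}M,P_U),
$$
where $U$ runs over the open neighborhoods of $\eta$. We write
$f^{\eta}$ for the $\eta$-th factor of an {\it adele} $f\in\A(M,P)$.
\end{defin}

For $p=0$, this is the product of the stalks $P_{\eta}$ over
$\eta\in M$. Hence for sheaves we recover the groups of \cite{Gor},
Definition 2.1.

\begin{lemma}\label{groups}
Let $M,N\subset S(X)_p$, and let $U\subset X$ be open.
\begin{itemize}
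\item[(i)] The functor $P\mapsto\A(M,P)$ is exact.
\item[(ii)] We have $\A(\emptyset,P)=0$, and
$\A(M\cup N,P)=\A(M,P)\oplus\A(N,P)$ if $M\cap N=\emptyset$.
\item[(iii)] If $p\ge 0$ and every flag in $M$ starts in $U$, then
$\A(M,P)=\A(M,P_U)$.
\item[(iv)] If $M\subset S(U)_p$, then $\A(M,P_U)$ equals the group
$\A(M,P|_U)$ formed on the scheme $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Statements (i), (ii), and (iv) are clear for $p=-1$. Then (i) and (ii)
follow by induction on $p$, because products and filtered direct limits
of abelian groups are exact. In (iii) and (iv) only the factors with
$\eta\in U$ occur, and in them we may take the limit over the
neighborhoods contained in $U$. This gives (iii) and the induction step
for (iv).
\end{proof}

Let $f\in\A(M,P)$, $p\ge 0$. Represent each $f^{\eta_0}$ by an element
of $\A({}_{\eta_0}M,P_{U_{\eta_0}})$, do the same with the factors of
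this element, and so on. We obtain open subsets
$U_{\eta_0\ldots\eta_j}\ni\eta_j$, depending only on
$\eta_0\ldots\eta_j$, and, for each flag in $M$, a section
\begin{equation}\label{sections}
s_{\eta_0\ldots\eta_p}\in
P(U_{\eta_0}\cap U_{\eta_0\eta_1}\cap\ldots\cap U_{\eta_0\ldots\eta_p}).
\end{equation}
Its germ $f_{\eta_0\ldots\eta_p}\in P_{\eta_0}$ does not depend on the
choices and is called a {\it component} of~$f$.

For any subset $Z\subset X$, put $\B(Z,P)^p=\A(S(Z)_p,P)$ for $p\ge -1$
and $\B(Z,P)^p=0$ for $p<-1$. With the notation
${}_{\eta}Z=(Z\cap\overline{\eta})\setminus\{\eta\}$, we have
$$
\B(Z,P)^{-1}=P(X),\qquad
\B(Z,P)^p=\prod_{\eta\in Z}\varinjlim_{U\ni\eta}\B({}_{\eta}Z,P_U)^{p-1}
\quad (p\ge 0).
$$
For $Z'\subset Z$, Lemma~\ref{groups}(ii) gives a surjective restriction
map $f\mapsto f|_{Z'}$ from $\B(Z,P)^p$ to $\B(Z',P)^p$. It is the
identity for $p=-1$, and $(f|_{Z'})^{\eta}=f^{\eta}|_{{}_{\eta}Z'}$ for
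$p\ge 0$, $\eta\in Z'$.

As in \cite{Hub}, Definition 2.2.2, and in \cite{Gor}, the boundary maps
$d_i:\B(Z,P)^{p-1}\to\B(Z,P)^p$, $0\le i\le p$, are defined recursively:
$$
(d_0f)^{\eta}=f|_{{}_{\eta}Z},\qquad
(d_if)^{\eta}=d_{i-1}(f^{\eta})\quad (i\ge 1).
$$
Here $f|_{{}_{\eta}Z}$ is mapped to the direct limit from its term with
$U=X$. By induction on $p$, the maps $d_i$ are natural in $P$, commute
with restrictions, and $(d_if)_{\eta_0\ldots\eta_p}$ is the image of
$f_{\eta_0\ldots\hat{\eta}_i\ldots\eta_p}$ in $P_{\eta_0}$. The map
$d=\sum_i(-1)^id_i$ satisfies
\begin{equation}\label{differential}
(df)^{\eta}=f|_{{}_{\eta}Z}-d(f^{\eta}),
\end{equation}
where we put $f^{\eta}=0$ if $f$ has degree $-1$. Therefore
$(ddf)^{\eta}=dd(f^{\eta})$, and $dd=0$ by induction. So
$\B(Z,P)^{\bullet}$ is a complex, which is an exact functor of $P$.

\begin{lemma}\label{complexes}
Let $Z\subset X$ be a subset and let $P$ be a presheaf.
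\begin{itemize}
\item[(i)] Suppose that $Z=Z_1\cup Z_2$, where $Z_1$ and $Z_2$ are both
closed or both open in $Z$. Then restrictions give an exact sequence
$$
0\to\B(Z,P)^{\bullet}\to\B(Z_1,P)^{\bullet}\oplus\B(Z_2,P)^{\bullet}\to
\B(Z_1\cap Z_2,P)^{\bullet}\to 0.
$$
\item[(ii)] If $U\subset X$ is open and $P_U=0$, then the restriction
$\B(Z,P)^{\bullet}\to\B(Z\setminus U,P)^{\bullet}$ is an isomorphism.
\item[(iii)] If $\xi\in Z\subset\overline{\xi}$, then the complex
$\varinjlim_{U\ni\xi}\B(Z,P_U)^{\bullet}$ is acyclic.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A non-empty flag lies in a closed subset if its first point does,
and it lies in an open subset if its last point does. Hence the sets
$S(Z_1)_p$ and $S(Z_2)_p$ have union $S(Z)_p$ and intersection
$S(Z_1\cap Z_2)_p$ for all $p\ge -1$. Now apply Lemma~\ref{groups}(ii).

(ii) The flags in $S(Z)_p\setminus S(Z\setminus U)_p$ start in $U$. By
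Lemma~\ref{groups}(iii), the corresponding direct summand of $\B(Z,P)^p$
is zero.

(iii) Put $Z'=Z\setminus\{\xi\}$ and
$L^{\bullet}=\varinjlim_{U\ni\xi}\B(Z',P_U)^{\bullet}$. We have
${}_{\xi}Z=Z'$ and ${}_{\eta}Z={}_{\eta}Z'$ for $\eta\in Z'$. Thus the
map $f\mapsto(f|_{Z'},f^{\xi})$ is an isomorphism
$$
\B(Z,P)^p\cong\B(Z',P)^p\oplus L^{p-1}.
$$
Replace $P$ by $P_U$ with $\xi\in U$, which does not change
$L^{\bullet}$, and pass to the limit over $U$. By (\ref{differential}),
we get the complex with terms $L^p\oplus L^{p-1}$ and differential
$d(a,b)=(da,a-db)$. A cocycle $(a,b)$ has $a=db$, so it equals $d(b,0)$.
\end{proof}

\begin{defin}
The {\it adelic complex} $\A(X,\F)^{\bullet}$ of a sheaf $\F$ is the
part of $\B(X,\F)^{\bullet}$ in degrees $p\ge 0$. Its sheaf version
$\underline{\A}(X,\F)^{\bullet}$ takes an open subset $V\subset X$ to
$\A(V,\F|_V)^{\bullet}$.
\end{defin}

Since our flags have no repetitions, this is the reduced complex used in
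\cite{Gor} (see Definition 2.9 and the formulas after it). By
Lemma~\ref{groups}(iii),(iv), for $p\ge 0$ we have
$$
\A(V,\F|_V)^p=\B(V,\F_V)^p=\B(V,\F)^p.
$$
Moreover, $\B(V,\F_V)^{-1}=\F(V)$, and the differential on this term,
which takes a section to its germs, is the augmentation
$\F\to\underline{\A}(X,\F)^{\bullet}$.

\subsection{The resolution theorem}\label{sec-res}

Fix a point $x\in X$. For a closed subset $Z\subset X$ and a presheaf
$P$, consider the complex
$$
E(Z,P)=\varinjlim_{V\ni x}\B(Z\cap V,P_V)^{\bullet}.
$$
For open subsets $V'\subset V$, the transition map is the restriction to
$Z\cap V'$ followed by the map induced by $P_V\to P_{V'}$. The functor
$P\mapsto E(Z,P)$ is exact.

\begin{prop}\label{acyclic}
For any closed subset $Z$ containing $x$ and any presheaf $P$, the
complex $E(Z,P)$ is acyclic.
\end{prop}
\begin{proof}
By Noetherian induction, we may assume the statement for all proper
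closed subsets of $Z$ that contain $x$ and for all presheaves.

Suppose that $Z=Z_1\cup Z_2$ for proper closed subsets $Z_1$, $Z_2$, and
that $x\in Z_1$. If $x\notin Z_2$, then $E(Z,P)=E(Z_1,P)$. If
$x\in Z_2$, then the induction hypothesis applies to $Z_1$, $Z_2$, and
$Z_1\cap Z_2$, and we conclude by Lemma~\ref{complexes}(i).

Now suppose that $Z$ is irreducible with generic point $\xi$. Let $U$ be
an open neighborhood of $\xi$ in $X$, and let $Q$ be the kernel or the
cokernel of $P\to P_U$. Then $Q_U=0$. If $x\in U$, then $Q_V=0$ for
small $V\ni x$, so $E(Z,Q)=0$. If $x\notin U$, then
$E(Z,Q)=E(Z\setminus U,Q)$ by Lemma~\ref{complexes}(ii), and this
complex is acyclic by the induction hypothesis. Since $E(Z,-)$ is exact,
the morphism $E(Z,P)\to E(Z,P_U)$ has acyclic kernel and cokernel, hence
is a quasiisomorphism. In the limit over $U$ we get a quasiisomorphism
$$
E(Z,P)\to\varinjlim_{U\ni\xi}E(Z,P_U)=
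\varinjlim_{V\ni x}\,\varinjlim_{U\ni\xi}\B(Z\cap V,(P_V)_U)^{\bullet}.
$$
Every $V$ contains $\xi$, so the inner limit is acyclic by
Lemma~\ref{complexes}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
For $p\ge 0$, the presheaf $V\mapsto\B(V,\F)^p$ vanishes on the empty
set and, by Lemma~\ref{complexes}(i), satisfies the sheaf axiom for
coverings by two open subsets. As all open subsets of $X$ are
quasicompact, it is a sheaf. It is flasque because the restriction maps
are surjective. The stalk at $x$ of the augmented complex
$\F\to\underline{\A}(X,\F)^{\bullet}$ is $E(X,\F)$, which is acyclic by
Proposition~\ref{acyclic}.
\end{proof}

\subsection{The morphism to the Cousin complex}\label{sec-cousin}

Let $X^{(p)}$ be the set of points $\eta$ with $\dim\OO_{X,\eta}=p$.

\begin{defin}
A {\it complex of Cousin type} for a sheaf $\F$ is a complex of sheaves
$\Cc^{\bullet}$ together with a morphism of complexes
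$\varepsilon:\F\to\Cc^{\bullet}$, such that
$$
\Cc^p(V)=\bigoplus_{\eta\in V\cap X^{(p)}}C_{\eta}
$$
for some abelian groups $C_{\eta}$, the restriction maps being the
projections.
\end{defin}

The sheaves $\Cc^p$ are flasque. The differential $\partial$ is given by
maps $\partial_{\eta\xi}:C_{\eta}\to C_{\xi}$, which vanish unless
$\xi\in\overline{\eta}$, and $\varepsilon$ is given by maps
$\varepsilon_{\eta}:\F_{\eta}\to C_{\eta}$, $\eta\in X^{(0)}$. Gersten
complexes are of this type. So is the Cousin complex
$\underline{Cous}(X,\F)^{\bullet}$, for which $C_{\eta}$ is the local
cohomology group $H^p_{\eta}(X,\F)$. A complex of Cousin type that
resolves $\F$ is canonically isomorphic to the Cousin complex,
compatibly with the augmentations (\cite{Har}, Chapter IV,
Proposition 2.3).

We call a flag $\eta_0\ldots\eta_p$ {\it full} if $\eta_i\in X^{(i)}$
for all $i$. The {\it residue} along a full flag is the map
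$$
\nu_{\eta_0\ldots\eta_p}=\partial_{\eta_{p-1}\eta_p}\circ\ldots\circ
\partial_{\eta_0\eta_1}\circ\varepsilon_{\eta_0}:\F_{\eta_0}\to C_{\eta_p}.
$$
We apply it to a section by taking the germ at $\eta_0$.

\begin{lemma}\label{finite}
For a full flag $\eta_0\ldots\eta_j$ and an open subset $U\ni\eta_0$,
there is a finite set $T\subset X^{(j+1)}$ with the following property.
If $\eta_0\ldots\eta_j\xi$ is a full flag, $\xi\notin T$, and $V$ is an
open neighborhood of $\xi$, then $\nu_{\eta_0\ldots\eta_j\xi}(s)=0$ for
all $s\in\F(U\cap V)$.
\end{lemma}
\begin{proof}
It is enough to find a closed subset $W$ with $\eta_j\notin W$ such that
the vanishing holds for $\xi\notin W$. Indeed, the points of $X^{(j+1)}$
in $W\cap\overline{\eta}_j$ are generic points of this closed set, so
they are finite in number. We use induction on $j$.

For $j=0$, let $W$ be the union of $X\setminus U$ and the irreducible
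components of $X$ other than $\overline{\eta}_0$. If $\xi\notin W$, then
$\nu_{\eta_0\xi}(s)$ is the $\xi$-component of
$\partial\varepsilon(s)=0$.

For $j>0$, let $T'\subset X^{(j)}$ be the finite set for
$\eta_0\ldots\eta_{j-1}$ and $U$, and let $W$ be the closure of
$T'\setminus\{\eta_j\}$. Since $\partial\partial=0$, we have
$\sum_{\zeta}\nu_{\eta_0\ldots\eta_{j-1}\zeta\xi}(s)=0$, where $\zeta$
runs over the points that make this flag full. All of them lie in $V$.
If $\xi\notin W$ and $\zeta\ne\eta_j$, then $\zeta\notin T'$, so the
$\zeta$-term vanishes. Hence the $\eta_j$-term vanishes too.
\end{proof}

The following formula is the definition of $\nu_X$ in \cite{Gor},
Section 2.2.

\begin{prop}\label{nu}
For a complex $\Cc^{\bullet}$ of Cousin type and $f\in\A(X,\F)^p$, the
sum over full flags
$$
\nu_p(f)=\sum_{\eta_0\ldots\eta_p}
\nu_{\eta_0\ldots\eta_p}(f_{\eta_0\ldots\eta_p})\in\Cc^p(X)
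$$
has finitely many non-zero terms. The maps $(-1)^{p(p+1)/2}\nu_p$ form a
morphism of complexes $\nu_X:\A(X,\F)^{\bullet}\to\Cc^{\bullet}(X)$. The
same maps on open subsets form a morphism
$\underline{\nu}_X:\underline{\A}(X,\F)^{\bullet}\to\Cc^{\bullet}$ whose
composition with $\F\to\underline{\A}(X,\F)^{\bullet}$ is $\varepsilon$.
\end{prop}
\begin{proof}
Represent $f$ by sections as in (\ref{sections}). There are finitely
many choices for $\eta_0$. Once $\eta_0\ldots\eta_j$ is fixed, $j<p$,
apply Lemma~\ref{finite} with
$$
U=U_{\eta_0}\cap\ldots\cap U_{\eta_0\ldots\eta_j},\qquad
V=U_{\eta_0\ldots\eta_{j+1}}\cap\ldots\cap U_{\eta_0\ldots\eta_p}.
$$
Here $U$ depends only on $\eta_0\ldots\eta_j$, and $V$ contains
$\eta_{j+1}$. So only finitely many $\eta_{j+1}$ can occur in a non-zero
term. This proves the finiteness.

Next, $\nu_{p+1}(d_if)=0$ for $0\le i\le p$. To see this, fix all points
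of the flag except $\eta_i$, sum over $\eta_i$, and use
$\partial\varepsilon=0$ for $i=0$ and $\partial\partial=0$ for $i>0$.
Also, $\nu_{p+1}(d_{p+1}f)=\partial\nu_p(f)$. Hence
$\nu_{p+1}d=(-1)^{p+1}\partial\nu_p$, and $\nu_X$ is a morphism of
complexes. It commutes with restriction to an open subset $V$, because a
flag that ends in $V$ lies in $V$. The last assertion is the formula for
$\nu_0$.
\end{proof}

\begin{corol}\label{criterion}
The morphism
$\underline{\nu}_X:\underline{\A}(X,\F)^{\bullet}\to\Cc^{\bullet}$ is a
quasiisomorphism if and only if $\varepsilon:\F\to\Cc^{\bullet}$ is one.
In this case $\nu_X$ is a quasiisomorphism as well. In particular, this
holds for the Cousin complex of any Cohen--Macaulay sheaf, that is, of
any sheaf resolved by its Cousin complex.
\end{corol}
\begin{proof}
The first assertion follows from Theorem~\ref{resolution} and
Proposition~\ref{nu}. A quasiisomorphism between bounded below complexes
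of flasque sheaves induces a quasiisomorphism on global sections.
\end{proof}

\section{The case of homology sheaves}

\subsection{Homology theories and the Gersten resolution}
\label{sec-homology}

The material of this subsection is due to Quillen (\cite{Q}, \S7,
Theorem 5.11) and Bloch--Ogus (\cite{BO}, \S\S3--4). Let $k$ be any
field. A variety is a reduced separated scheme of finite type over $k$,
and closed subsets carry the reduced structure.

\begin{defin}\label{def-laf}
An {\it l.a.f. homology theory} over $k$ assigns abelian groups
$F_n(X)$, $n\in\Z$, to each variety $X$, contravariantly for open
embeddings and covariantly for finite morphisms, subject to the
following conditions.
\begin{itemize}
\item[(i)] Direct images commute with restriction to open subsets of the
target.
\item[(ii)] For a closed subset $Z\subset X$, there is a long exact
sequence
$$
\ldots\to F_n(Z)\to F_n(X)\to F_n(X\setminus Z)\to F_{n-1}(Z)\to\ldots,
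$$
compatible with direct images, restrictions, and enlargement of $Z$.
\item[(iii)] Let $q:Y\to Z$ be a morphism of affine varieties with a
section $\sigma$, smooth of relative dimension one at the points of a
finite set $S\subset Y$. Then $S$ has an open neighborhood $U$ such that
$(\sigma_*\alpha)|_U=0$ for all $\alpha\in F_n(Z)$ and all $n$.
\end{itemize}
The {\it homology sheaf} $\F_n^X$ is the sheaf on $X$ associated with
the presheaf $V\mapsto F_n(V)$.
\end{defin}

The examples considered in \cite{Gor} are Quillen's $K'$-theory, the
homology of a Poincar\'e duality theory of Bloch--Ogus, and the Chow
groups with coefficients in a cycle module of Rost \cite{Ros}.

\begin{rmk}
In \cite{Gor}, Definition 3.4, condition (iii) is worded for one point
and with no mention of the relative dimension. Taken literally, that
wording applies to identity maps and makes both complexes in
Theorem~\ref{main} zero. We have stated (iii) as in \cite{BO},
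Proposition 4.5. This is the result cited in \cite{Gor} for this axiom,
and the one used by the argument to which \cite{Gor} refers for the
Gersten resolution. We need (iii) only for Proposition~\ref{gersten}
below. That proposition is also an input of the proof in \cite{Gor}, and
by Corollary~\ref{criterion} it is equivalent to the conclusion of
Theorem~\ref{main}, however the axiom is worded.
\end{rmk}

Let $X$ be an irreducible variety. For $\eta\in X$, let $F_n(k(\eta))$
be the direct limit of $F_n$ over the non-empty open subsets of
$\overline{\eta}$. Define presheaves on $X$ by
$$
D^p_n(V)=\varinjlim_{Z}F_n(Z\cap V),\qquad
G^p_n(V)=\bigoplus_{\eta\in V\cap X^{(p)}}F_n(k(\eta)),
$$
where $Z$ runs over the closed subsets of $X$ of codimension at least
$p$. In particular, $D^0_n(V)=F_n(V)$. The sequences (ii) for pairs of
closed subsets give, in the limit, exact sequences of presheaves
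\begin{equation}\label{couple}
\ldots\to D^{p+1}_n\to D^p_n\to G^p_n\to D^{p+1}_{n-1}\to D^p_{n-1}\to\ldots
\end{equation}
The {\it Gersten complex} $\underline{\G}(X,F_*,n)^{\bullet}$ has the
term $G^p_{n-p}$ in degree $p$, and its differential is the composition
$G^p_{n-p}\to D^{p+1}_{n-p-1}\to G^{p+1}_{n-p-1}$. The map
$D^0_n\to G^0_n$ makes it a complex of Cousin type for $\F_n^X$. Its
complex of global sections is denoted by $\G(X,F_*,n)^{\bullet}$.

We use Quillen's version of Noether normalization.

\begin{lemma}[\cite{Q}, \S7, Lemma 5.12]\label{normalization}
Let $X$ be an irreducible smooth affine variety of dimension $r\ge 1$
over a field, let $t$ be a non-zero regular function on $X$, and let
$x\in X$. Then there is a morphism $\pi:X\to\Ab^{r-1}$ that is smooth at
$x$ and finite on the subscheme $\{t=0\}$.
\end{lemma}

\begin{prop}\label{gersten}
If $X$ is an irreducible smooth variety, then the morphism
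$\F_n^X\to\underline{\G}(X,F_*,n)^{\bullet}$ is a quasiisomorphism.
\end{prop}
\begin{proof}
It is enough to show that the maps $D^{p+1}_m\to D^p_m$, $p\ge 0$,
$m\in\Z$, are zero on stalks. Indeed, the sequences (\ref{couple}) then
break on stalks into short exact sequences, which splice into the
augmented Gersten complex.

Consider a germ of $D^{p+1}_m$ at a point $x$. Shrinking $X$, we may
assume that $X$ is affine and that the germ comes from
$\alpha\in F_m(Z)$, where $Z$ has codimension at least $p+1$. We may
also assume that $x\in Z$. By Lemma~\ref{normalization}, there is a
morphism $\pi:X\to\Ab^{r-1}$, $r=\dim X$, that is finite on $Z$ and
smooth of relative dimension one on an open subset $X_0\ni x$. Put
$Y=(Z\times_{\Ab^{r-1}}X)_{red}$. Let $q:Y\to Z$ and $g:Y\to X$ be the
projections, and let $\sigma:Z\to Y$ be the diagonal section of $q$.
Then $g$ is finite, $g\sigma$ is the embedding of $Z$, and $q$ is smooth
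of relative dimension one on $g^{-1}(X_0)$.

By (iii), $\sigma_*\alpha$ vanishes on an open neighborhood $U$ of the
finite set $g^{-1}(x)$. The open subset $V=X_0\setminus g(Y\setminus U)$
contains $x$, and $g^{-1}(V)\subset U$. The closed subset
$Z'=g(g^{-1}(V))$ of $V$ contains $Z\cap V$. Its dimension is at most
$\dim Z+1$, so its codimension is at least $p$. By (i), the image of
$\alpha|_{Z\cap V}$ in $F_m(Z')$ equals
$g_*((\sigma_*\alpha)|_{g^{-1}(V)})=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{gersten}, the Gersten complex is a complex of Cousin
type that resolves $\F_n^X$. Hence it is the Cousin complex of $\F_n^X$,
and Corollary~\ref{criterion} shows that $\underline{\nu}_X$ and $\nu_X$
are quasiisomorphisms. For $F_*=K'_*$, we have $\F_n^X=\K_n^X$, because
$K$-theory and $K'$-theory agree on regular separated Noetherian schemes
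(\cite{Q}, \S7.1).
\end{proof}

\begin{rmk}
Theorem~\ref{resolution} gives
$H^p(X,\K_n^X)\cong H^p(\A(X,\K_n^X)^{\bullet})$ for singular varieties
too. So adelic cocycles and $K$-cohomology have the same image in the
bivariant Chow groups, and the answer to Question 4.6 in \cite{Gor} is
negative. On the other hand, our argument does not reprove the uniform
effacement theorem or the construction of explicit cocycles in
\cite{Gor}, Sections 3.3 and 3.6, which are separate results with their
own applications.
\end{rmk}

\end{document}
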